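\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator*{\res}{res}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{\sc Whitham deformations of quasiconformal mappings, their exact
domain of existence and the Bieberbach bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that every holomorphic family of normalized quasiconformal
mappings over a convex plane domain, with measurable dilatations supported
in a fixed compact set, extends to a solution of the genus zero universal
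Whitham hierarchy on an explicit convex domain of times. The dilatation does
not grow, the deformation obeys a time-independent nonlinear
$\bar{\partial}$-equation, and no larger domain serves for all initial
families. For the dispersionless KP hierarchy the domain is dual to the class
of schlicht functions, and the optimal speed $n^2$ of the $n$-th flow is
equivalent to de Branges' theorem.
\end{abstract}

\section{Introduction}

Dispersionless integrable hierarchies, and the universal Whitham hierarchy
which contains them \cite{Kr,TT}, have many points of contact with geometric
function theory. They govern the dependence of a conformal map on the moments
of its domain \cite{WZ}, and their reductions are described by Loewner
equations (see e.g. \cite{GT,TTZ,TT2}). Konopelchenko and Mart\'{\i}nez
Alonso \cite{KM} brought quasiconformal (qc) mappings into this picture
through the nonlinear $\bar{\partial}$-equation
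\begin{equation}\label{dbar}
S_{\bar z}=W\big(z,\bar z,S_z\big).
\end{equation}
They showed that if \eqref{dbar} has solutions $S(z,\bt)$ whose singularities
are prescribed by the times $\bt$, and if $\mu=W'(z,\bar z,S_z)$ satisfies
$\|\mu\|_\infty<1$, then the derivative $p=\partial S/\partial x$ with respect
to the first time is a qc-mapping which evolves by the Whitham hierarchy.

This statement is conditional. It does not say which families of qc-mappings
can be so deformed, nor for which times the deformation exists and stays
quasiconformal. The method was developed in \cite{KMR,KM2}, its hypotheses
were made precise and solutions in two or three times were computed in
\cite{KMM}, and the $\tau$-function was identified with an action in
\cite{BK}. In these works the solution is either assumed or found explicitly
in special cases. Other solutions come from Riemann--Hilbert problems
\cite{TT,TTT}. For the kinetic form of the Benney flow, analytic solutions
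are known to exist for a short time \cite{JN,AMT}. To our knowledge, the
domain of existence has not been determined, even for a single flow.

The purpose of this paper is to answer both questions in genus zero, with no
smoothness or smallness assumption on the dilatation. We prove that
\emph{every} family $\mu_0(z,x)$ of Beltrami coefficients with support in a
fixed compact set, holomorphic for $x$ in a convex domain $U$, generates a
Whitham deformation and an equation \eqref{dbar} on an explicit domain of
times (Theorem \ref{main}). We then show that this domain cannot be enlarged
(Theorem \ref{sharp}), and that all solutions with univalent data which admit
a qc-extension at one point arise in this way (Theorem \ref{univ}). For the
dispersionless KP (dKP) hierarchy the result reads as follows. If
$p(z,x)=z+O(1/z)$ is univalent in $|z|>1$ and holomorphic in $x\in U$, then
the solution exists and remains univalent on the set of times for which
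\begin{equation}\label{polar}
x+\sum_{n\geq2}n\,c_n\,t_n\in U\quad\text{for every univalent }\
\zeta+\sum_{n\geq 2}c_n\zeta^n\ \text{ in }|\zeta|<1,
\end{equation}
and no larger domain has this property.

The proof treats the values $\mu(z,\bt)$ as a continuum of Riemann
invariants. Their characteristic speeds are derivatives of Faber polynomials,
as in the finite reductions of \cite{GT,TTZ,TT2}; for smooth $W$ a related
structure underlies the equations for $S_z$ found in \cite{BK}. The point
added here is that univalence confines these speeds to a fixed compact set,
while transport preserves the bound on $\mu$ and hence univalence. The two
facts together give a global estimate.

\section{Quasiconformal mappings and holomorphic motions}

We first collect the known facts that will be used (see e.g. \cite{AB,AIM}).
Let $E\subset\C$ be a non-empty compact set and let
$G=\widehat{\C}\setminus E$. Functions in $L^2(E)$ or $L^\infty(E)$ are
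extended by zero. We fix $0<k\leq1$ and put
\[
B_k=\{\mu\in L^\infty(E):\ \|\mu\|_\infty<k\}.
\]
\emph{If $k=1$ we assume that $G$ is connected.} For $h\in L^2(E)$ let
\[
Th(z)=-\frac1\pi\iint_E\frac{h(\zeta)}{\zeta-z}\,\d A(\zeta),\qquad
\Pi h=(Th)_z .
\]
Then $Th$ is the only function in $W^{1,2}_{\rm loc}(\C)$ which vanishes at
infinity and has $\bar z$-derivative $h$. Since $\Pi$ is an isometry of
$L^2(\C)$, the operator $Q=(1-\mu\Pi)^{-1}$ is bounded on $L^2(E)$ and
depends holomorphically on $\mu\in B_k$.

\begin{teh}[\cite{AB,AIM}]\label{AB}
For each $\mu\in B_k$ the Beltrami equation $p_{\bar z}=\mu p_z$ has a unique
solution $p=p^\mu\in W^{1,2}_{\rm loc}(\C)$ such that
\[
p=z+\frac{a_1}{z}+\frac{a_2}{z^2}+\ldots,\qquad z\to\infty .
\]
It is a qc-homeomorphism of $\C$, and $p_z\neq0$ almost everywhere. The map
$\mu\mapsto p^\mu-z$ is holomorphic with values in the bounded continuous
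functions. If $k<1$, the mappings $p^\mu$ with $\|\mu\|_\infty\leq k$ form a
compact family of homeomorphisms for uniform convergence.
\end{teh}

The following classes of functions of $\zeta\in G$ will determine the domain
of existence:
\[
\cF_k=\Big\{\frac1{p^\mu(\zeta)-p^\mu(a)}:\ \mu\in B_k,\ a\in E\Big\},
\]
and, for connected $G$, the class $\cF(G)\supset\cF_k$ of all univalent
holomorphic $f:G\to\C$ with $f=\zeta^{-1}+O(\zeta^{-2})$ at infinity. They
are uniformly bounded on compact subsets of $G$. For $k<1$ this follows from
the last assertion of Theorem \ref{AB}, and for $\cF(G)$ from Koebe's
distortion theorem.

We shall also need the extended $\lambda$-lemma.

\begin{teh}[\cite{MSS,BR,Sl}]\label{Sl}
Let $U\neq\C$ be a simply connected plane domain, $x_0\in U$ and
$Z\subset\widehat\C$. Suppose that $P:Z\times U\to\widehat\C$ is injective in
the first variable, holomorphic in the second, and $P(v,x_0)=v$. Then $P$
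extends to $\widehat\C\times U$ with the same properties. Each extended map
$P(\cdot,x)$ is quasiconformal, and its complex dilatation is a holomorphic
function of $x$ with values in the open unit ball of $L^\infty$.
\end{teh}

Finally, a holomorphic function of finitely many variables $\bt$ with values
in $L^2(E)$ or $L^\infty(E)$ has a representative which is holomorphic in
$\bt$ for almost every $z$, because its Taylor series converge absolutely
almost everywhere. We always use such representatives.

\section{Whitham deformations of qc-mappings and their domain of existence}

Take distinct points $z_1=\infty,z_2,\ldots,z_N$ of $G$. To the times $t_A$,
$A=(i,n)$, we attach the singular parts
\[
s_{1,n}=z^n,\qquad s_{i,n}=(z-z_i)^{-n},\qquad s_{i,0}=-\log(z-z_i)
\qquad(n\geq1,\ i\geq2),
\]
and we put $s(z,\bt)=\sum_At_As_A(z)$. We write $x=t_{1,1}$,
$\bt=(x,\tau)$ and $\partial_A=\partial/\partial t_A$, and we also use $x$ for
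the index $(1,1)$. Only finitely many times are non-zero, and a function of
$\bt$ is called holomorphic if it is so in every finite set of times.

Let $p=z+O(1/z)$ be univalent in a neighbourhood of $\{z_1,\ldots,z_N\}$. Its
Faber functions $\Omega_A(w)$ are defined as follows: $\Omega_{1,n}$ is a
polynomial in $w$, $\Omega_{i,n}$ is a polynomial in $(w-p(z_i))^{-1}$,
$\Omega_{i,0}=-\log(w-p(z_i))$, and
\[
r_A(z):=\Omega_A(p(z))-s_A(z)
\]
is holomorphic at all the $z_i$ and vanishes at infinity. The genus zero
universal Whitham hierarchy \cite{Kr} is the system
\begin{equation}\label{wh}
\partial_Ap=\partial_x\big[\Omega_A(p)\big],
\end{equation}
where the derivatives are taken at fixed $z$. For the inverse function
$z(p,\bt)$ it takes the Lax form $\partial_Az=\{\Omega_A,z\}$, with
$\{F,F'\}=F_pF'_x-F_xF'_p$. A solution which is holomorphic near a point
$(x_0,0)$ is determined by its values at $\tau=0$, since \eqref{wh} gives the
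Taylor coefficients in $\tau$ recursively.

The times act as linear functionals on $\cF_k$ and $\cF(G)$ by
\[
\la\bt,f\ra=-\sum_{i=1}^N\res_{\zeta=z_i}f(\zeta)\,\d s(\zeta,\bt).
\]
In particular $\la(x,0),f\ra=x$. For $\mu\in B_k$ and $p=p^\mu$ we define the
\emph{speeds}
\[
V_A(\mu)(z)=\Omega_A'(p(z)),\qquad z\in E,
\]
so that $V_x=1$.

\begin{lem}\label{faber}
Let $\mu\in B_k$ and $p=p^\mu$.
\begin{description}
\item[1)] For $w\in p(E)$,
\begin{equation}\label{speed}
\sum_At_A\,\Omega_A'(w)=\Big\la\bt,\frac1{p-w}\Big\ra .
\end{equation}
Each $V_A$ is a holomorphic map from $B_k$ to $C(E)$.
\item[2)] We have $r_A=Th_A$ with $h_A=Q(\mu s_A')$, and almost everywhere on
$E$
\begin{equation}\label{chain}
s_A'+\Pi h_A=V_A\,p_z,\qquad h_A=\mu V_A\,p_z .
\end{equation}
\item[3)] If $\mu$ depends holomorphically on $\bt$, then
\begin{equation}\label{var}
\partial_Ah_B=Q\big(V_B\,p_z\,\partial_A\mu\big).
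\end{equation}
\end{description}
\end{lem}

\begin{proof}
1) Put $f=1/(p-w)$ and $\Omega=\sum t_A\Omega_A$. The forms $f\,\d r_A$ are
holomorphic at the $z_i$, so we may replace $\d s$ by $\d\Omega(p)$ in
$\la\bt,f\ra$. In the variable $v=p(\zeta)$ we obtain minus the sum of the
residues of $\Omega'(v)\,\d v/(v-w)$ at the points $p(z_i)$. The only other
pole of this rational form is $v=w$, which proves \eqref{speed}. Thus
$V_A(\mu)(z)$ is an integral of $1/(p(\zeta)-p(z))$ over fixed circles in
$G$, and it is holomorphic in $\mu$ by Theorem \ref{AB}.

2) The function $r_A$ is single-valued on $\C$. For $A=(i,0)$ this holds
because $(p(z)-p(z_i))/(z-z_i)$ is continuous and has no zeros. It belongs to
$W^{1,2}_{\rm loc}$ and vanishes at infinity, so $r_A=Th_A$ with
$h_A=(r_A)_{\bar z}\in L^2(E)$. The chain rule for $\Omega_A(p)$ gives
\eqref{chain}. Hence $h_A=\mu(s_A'+\Pi h_A)$, that is, $h_A=Q(\mu s'_A)$.

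3) Differentiate $h_B=\mu(s_B'+\Pi h_B)$ and use \eqref{chain}.
\end{proof}

For $N=1$, \eqref{speed} is the classical generating formula for the
derivatives of the Faber polynomials. It shows that all possible values of
$\sum t_AV_A$ lie in the compact convex set
\[
K(\bt)=\text{closed convex hull of }\{\la\bt,f\ra:\ f\in\cF_k\}.
\]
We write $K(\tau)=K(0,\tau)$, so that $K(x,\sigma\tau)=x+\sigma K(\tau)$, and
we use the seminorm $\|\bt\|=\sup_{f\in\cF_k}|\la\bt,f\ra|$.

From now on $U\neq\C$ is a convex domain. (For $U=\C$ the data considered
below are constant by Liouville's theorem.) We define
\begin{equation}\label{D}
\cD=\cD_k(U)=\{\bt:\ K(\bt)\subset U\}.
\end{equation}
This set is open and convex, and it meets the $x$-axis in $U$.

\begin{teh}\label{main}
Let $\mu_0:U\to B_k$ be holomorphic. There is a holomorphic map
$X:\cD\to C(E)$, with $X(z,\bt)\in K(\bt)$, such that
\begin{equation}\label{mu}
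\mu(z,\bt)=\mu_0\big(z,X(z,\bt)\big)
\end{equation}
has the following properties.
\begin{description}
\item[1)] $\mu$ is the unique holomorphic map $\cD\to B_k$ which equals
$\mu_0$ at $\tau=0$ and satisfies, for all $A$,
\begin{equation}\label{tr}
\partial_A\mu=V_A(\mu)\,\partial_x\mu .
\end{equation}
Moreover $\|\mu(\bt)\|_\infty\leq\max_{y\in K(\bt)}\|\mu_0(y)\|_\infty$.
\item[2)] The qc-mappings $p(\cdot,\bt)=p^{\mu(\bt)}$ solve the Whitham
hierarchy \eqref{wh} on $\cD$. There is a holomorphic $H:\cD\to L^2(E)$,
unique up to an additive constant, such that $S=s+TH$ satisfies
$\partial_AS=\Omega_A(p)$ for all $A$.
\item[3)] Let $\xi(z,x)$ and $\eta(z,x)$ be the values of $S_z$ and
$S_{\bar z}$ at $\tau=0$. For almost every $z\in E$ the function
$\xi(z,\cdot)$ is locally injective on $U$, $\eta_x=\mu_0\xi_x$, and for all
$\bt\in\cD$
\begin{equation}\label{par}
S_z(z,\bt)=\xi\big(z,X(z,\bt)\big),\qquad
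S_{\bar z}(z,\bt)=\eta\big(z,X(z,\bt)\big).
\end{equation}
\end{description}
\end{teh}

Equations \eqref{par} say that $S$ solves \eqref{dbar} with the
time-independent function $W=\eta(z,\cdot)\circ\xi(z,\cdot)^{-1}$, which is
supported on $E$ and satisfies $|W'|<k$. In general $W$ is defined on an
unbranched Riemann surface over the $\xi$-plane. It is single-valued when
$\xi(z,\cdot)$ is injective.

\begin{proof}
We fix a finite set of times containing $x$. The construction commutes with
restriction to a smaller set. After changing $\mu_0$ on a null set of $z$, we
may assume that $\mu_0(z,\cdot)$ is holomorphic and
$|\mu_0(z,x)|\leq\|\mu_0(x)\|_\infty$ for all $z$ and $x$. Let
$\cR=\sum_{A\neq x}t_A\partial_A$ be the Euler operator in $\tau$. We first
solve the single equation obtained by contracting \eqref{tr} with $\cR$, and
then show that it implies the others.

\medskip\noindent\emph{Step 1. The linear problem.}
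Let $\cU$ be the open set of those $X\in C(E)$ with $X(E)\subset U$. For
$X\in\cU$ put $\mu[X](z)=\mu_0(z,X(z))$. Since $X(E)$ is compact,
$\mu[X]\in B_k$. Cauchy's formula
$\mu[X]=\frac1{2\pi i}\oint\mu_0(y)(y-X)^{-1}\d y$ shows that $\mu[X]$ is
holomorphic in $X$. By Lemma \ref{faber} the map
\[
v_\tau(X)=\sum_{A\neq x}t_AV_A(\mu[X])
\]
is holomorphic from $\cU$ to $C(E)$ and linear in $\tau$, and
\begin{equation}\label{range}
v_\tau(X)(z)\in K(\tau)\qquad(X\in\cU,\ z\in E).
\end{equation}

Let $X:\cD\to\cU$ be holomorphic. For $z\in E$ and $\bt=(x,\tau)\in\cD$
consider the characteristic
\begin{equation}\label{char}
\frac{\d y}{\d\sigma}=-v_\tau\big(X(y,\sigma\tau)\big)(z),\qquad y(1)=x,
\end{equation}
with $\sigma$ decreasing from $1$ to $0$. As long as it exists,
$y(\sigma)\in x+(1-\sigma)K(\tau)$ by \eqref{range}. By convexity,
\begin{equation}\label{nest}
K\big(y(\sigma),\sigma\tau\big)\subset x+(1-\sigma)K(\tau)+\sigma K(\tau)
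=K(\bt).
\end{equation}
So $(y(\sigma),\sigma\tau)$ stays in a compact subset of $\cD$, and the
solution reaches $\sigma=0$. Put $Y(z,\bt)=y(0)\in K(\bt)$. This function is
jointly continuous and holomorphic in $\bt$. Hence it defines a holomorphic
map $Y=\Phi X:\cD\to\cU$. The characteristic of the point
$(y(\sigma_0),\sigma_0\tau)$ is $\sigma\mapsto y(\sigma\sigma_0)$, so $Y$ is
constant along \eqref{char}. Differentiating at $\sigma=1$ we get
\begin{equation}\label{lin}
\cR Y=v_\tau(X)\,\partial_xY,\qquad Y|_{\tau=0}=x .
\end{equation}

\medskip\noindent\emph{Step 2. Convergence on the whole of $\cD$.}
Take $f_0\in\cF_k$, and put $X_0=\la\bt,f_0\ra$ and $X_{n+1}=\Phi X_n$. Every
$X_n(\bt)$ has its values in $K(\bt)$. Let $K_0\subset U$ be compact and
convex, of diameter $d$, and let $0<\delta<\operatorname{dist}(K_0,\partial U)$.
Consider the set $\cD_0=\{\bt:K(\bt)\subset K_0\}$. Every point of $\cD$ is
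interior to such a set, and by \eqref{nest} the characteristics which start in
$\cD_0$ remain in it.

We use Cauchy's inequality twice. For $\bt\in\cD_0$ and $|y|\leq\delta$ the
values of $X_n(x+y,\tau)$ lie within $\delta$ of $K_0$. Therefore
\[
\|\partial_xX_n(\bt)\|_\infty\leq (d+\delta)/\delta
\]
for all $n$. Also $\|v_\tau\|_\infty\leq\|\tau\|$ on $\cU$. Therefore
$v_\tau$ has Lipschitz constant $\|\tau\|/\delta$ on the convex set of
functions with values in $K_0$.

By \eqref{lin}, the difference $\Delta_n=X_{n+1}-X_n$ vanishes at $\tau=0$
and satisfies
\[
\cR\Delta_n-v_\tau(X_n)\,\partial_x\Delta_n
=\big(v_\tau(X_n)-v_\tau(X_{n-1})\big)\,\partial_xX_n .
\]
Integrating along the characteristic \eqref{char} of $X_n$ we find, with
$L=(d+\delta)/\delta^2$,
\[
|\Delta_n(z,\bt)|\leq L\|\tau\|\int_0^1
\big\|\Delta_{n-1}\big(y(\sigma),\sigma\tau\big)\big\|_\infty\,\d\sigma .
\]
Since $\|\Delta_0\|_\infty\leq d$, induction gives
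\[
\|\Delta_n(\bt)\|_\infty\leq d\,\frac{(L\|\tau\|)^n}{n!},\qquad\bt\in\cD_0 .
\]
Thus $X_n$ converges locally uniformly on $\cD$ to a holomorphic $X$, with
$X(z,\bt)\in K(\bt)$. Put $\mu=\mu[X]$, $V_A=V_A(\mu)$ and
$v=\sum_{A\neq x}t_AV_A$. Then
\begin{equation}\label{rad}
\cR X=v\,\partial_xX,\qquad \cR\mu=v\,\partial_x\mu ,
\end{equation}
and the bound on $\|\mu(\bt)\|_\infty$ follows from \eqref{mu}.

\medskip\noindent\emph{Step 3. The individual flows.}
Consider the $L^2(E)$-valued holomorphic functions
\[
e_A=(\partial_A\mu-V_A\partial_x\mu)\,p_z,\qquad
F_{AB}=\partial_Ah_B-\partial_Bh_A .
\]
We have $e_x=0$, and $\sum_{A\neq x}t_Ae_A=0$ by \eqref{rad}. From
\eqref{var},
\[
F_{AB}=Q(e_AV_B-e_BV_A),\qquad F_{Bx}=Qe_B ,
\]
and consequently
\[
\sum_{A\neq x}t_AF_{Ax}=0,\qquad\sum_{A\neq x}t_AF_{AB}=-Q(v\,e_B).
\]
Fix $B\neq x$. Multiply the identity
$\partial_AF_{Bx}+\partial_BF_{xA}+\partial_xF_{AB}=0$ by $t_A$ and sum over
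$A\neq x$. The middle term gives
$\partial_B\big(\sum t_AF_{xA}\big)-F_{xB}=F_{Bx}$, so that
\[
(\cR+1)F_{Bx}=\partial_x\Big[Q\big(v\,(1-\mu\Pi)F_{Bx}\big)\Big].
\]
Suppose that $F_{Bx}\not\equiv0$, and let $m\geq0$ be the lowest degree in
its Taylor expansion in $\tau$ near a point $(x_0,0)$. The left side has a
non-zero term of degree $m$. The right side has none, because $v$ vanishes at
$\tau=0$. Hence $F_{Bx}\equiv0$, and therefore $e_B\equiv0$ and
$F_{AB}\equiv0$. As $p_z\neq0$ almost everywhere, \eqref{tr} follows. These
equations determine the Taylor coefficients of $\mu$ in $\tau$, which gives
uniqueness. This proves 1).

The form $\sum h_A\,\d t_A$ is closed on the convex set $\cD$, so it equals
$\d H$. Then $\partial_AS=s_A+r_A=\Omega_A(p)$. In particular
$\partial_xS=p$, and \eqref{wh} follows. This proves 2).

\medskip\noindent\emph{Step 4. The $\bar\partial$-equation.}
By \eqref{chain}, both $Z=S_z$ and $Z=S_{\bar z}$ satisfy
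$\partial_AZ=V_A\partial_xZ$ on $\cD$, for almost every $z\in E$. In view of
\eqref{rad}, the function $Z(z,\bt)-Z\big(z,(X(z,\bt),0)\big)$ is annihilated
by $\cR-v\partial_x$ and vanishes at $\tau=0$. Its term of lowest degree in
$\tau$ must vanish, so it is zero. This is \eqref{par}. Also $\xi_x=p_z$ and
$\eta_x=\mu_0p_z$ at $\tau=0$.

It remains to show that $\xi_x(z,\cdot)$ has no zeros. At $\tau=0$ the
quotients $(p(z+\epsilon,x)-p(z,x))/\epsilon$, $\epsilon>0$, are holomorphic
and zero-free in $x$. As $\epsilon\to0$ they converge in $L^2(E)$ to
$(1+\mu_0)\xi_x$, with norms locally bounded in $x$. So they converge in
$L^2(E\times U')$ for every $U'\Subset U$. Along a subsequence they therefore
converge locally uniformly on $U$, for almost every $z$. At a fixed $x_0$ the
limit is non-zero for almost every $z$. By Hurwitz's theorem it has no zeros.
\end{proof}

Theorem \ref{main} also solves a \emph{given} equation \eqref{dbar}, with $W$
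holomorphic in $S_z$. Suppose that one knows a holomorphic family of solutions
$S^0=xz+TH^0(x)$ in the single time $x\in U$, and that
$\mu_0=W'(z,\bar z,S^0_z)$ is a holomorphic map $U\to B_k$. Then
$\partial_xS^0=p^{\mu_0}$, so the constant in $H$ can be chosen to make
$S=S^0$ at $\tau=0$. By \eqref{par}, $S$ solves the same equation for all
$\bt\in\cD$. Thus the family in all times, which is assumed in \cite{KM},
exists as soon as its restriction to the $x$-axis does.

We also note that infinitely many times may be switched on. Indeed
$\|X(\bt)\|_\infty\leq\|\bt\|$, and Cauchy's inequality on complex lines
bounds the derivative of $X$, with respect to the seminorm, in terms of
$\|\bt\|$ and $\operatorname{dist}(K(\bt),\partial U)$. Hence $X$, $\mu$ and
$p$ extend by continuity to the set \eqref{D} in the completed space of times.

\section{Optimality of the domain, univalent data and the dKP hierarchy}

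A particular solution may of course extend beyond $\cD_k(U)$. We now show
that the solutions of Theorem \ref{main} have no larger common domain, even if
one asks only for the continuation of the coefficient $a_1$ and gives up
quasiconformality. The obstructions are one-variable Loewner reductions
\cite{GT,TT2} with a constant driving point.

\begin{teh}\label{sharp}
Let $E$ be the closure of its interior. Fix a finite set of times containing
$x$, and let $\cD'$ be a connected open set in the space of these times which
properly contains $\cD=\cD_k(U)$. Then there is a holomorphic
$\mu_0:U\to B_k$ for which the coefficient $a_1(\bt)$ of $p$ has no
holomorphic extension from $\cD$ to $\cD'$.
\end{teh}

\begin{proof}
The set $\cD'$ contains a boundary point $\bt^b$ of $\cD$. The closure of
$\{\la\bt^b,f\ra:f\in\cF_k\}$ lies in $\overline U$ but not in $U$, so it
contains a point $b\in\partial U$. Choose $\omega$ with $|\omega|=1$ and
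$\operatorname{Re}\omega(b-x)>0$ on $U$. Fix $x_0\in U$ and put
\[
\beta=\omega(b-x_0),\qquad\bt(y)=(1-y)\,\bt^b+y\,(x_0,0).
\]
Then $\bt(y)\in\cD$ for $0<y\leq1$, and $\bt(y)\in\cD'$ for $y$ in some
complex disc $|y|<\rho$.

\medskip\noindent\emph{The data.}
Take $\mu_*\in B_k$ and an interior point $a$ of $E$, and write
$p_*=p^{\mu_*}$, $w=p_*(a)$. They can be chosen so that
$\la\bt^b,1/(p_*-w)\ra$ is as close to $b$ as we wish. Let the disc
$|v-w|\leq\delta$ lie in $p_*(E)$. For small $\lambda\in\C$ put
\[
\varphi_\lambda(w+u)=
\begin{cases}
w+u\sqrt{1+2\lambda u^{-2}},&|u|\geq\delta,\\[2pt]
w+u\sqrt{1+2\lambda\bar u^{2}\delta^{-4}},&|u|\leq\delta .
\end{cases}
\]
The map $\varphi_\lambda-\mathrm{id}$ has Lipschitz constant $O(|\lambda|)$,
so $\varphi_\lambda$ is a qc-homeomorphism. By the composition rule for
dilatations, $p_\lambda:=\varphi_\lambda\circ p_*=p^{\mu_\lambda}$, where
$\mu_\lambda\in B_k$ is holomorphic in $\lambda$ and equals $\mu_*$ at
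$\lambda=0$. On $G$ we have $(p_\lambda-w)^2=(p_*-w)^2+2\lambda$. Hence
\[
a_1(p_\lambda)=a_1(p_*)+\lambda,\qquad
\partial_\lambda p_\lambda=f_\lambda:=\frac1{p_\lambda-w}.
\]
For small $\varepsilon>0$ we take as initial family the coefficients
$\mu_{\lambda}$ with
\[
\lambda=\frac{\varepsilon}{1+\sqrt{\omega(b-x)}},\qquad x\in U,
\]
where the root has positive real part, so that $|\lambda|<\varepsilon$. Let
$p(z,\bt)$ be the solution given by Theorem \ref{main}, and put
$\lambda(\bt)=a_1(\bt)-a_1(p_*)$. By \eqref{mu},
$\|\mu(\bt)-\mu_*\|_\infty=O(\varepsilon)$ uniformly on $\cD$. Hence
$|\lambda(\bt)|\leq C\varepsilon$ on $\cD$, with $C\geq2$ independent of
$\varepsilon$.

\medskip\noindent\emph{The solution.}
We claim that on $\cD$
\begin{equation}\label{hod}
\lambda^2\,\omega\big(b-\la\bt,f_\lambda\ra\big)=(\varepsilon-\lambda)^2,
\qquad\lambda=\lambda(\bt).
\end{equation}
For the family $p_\lambda$, the derivative $\partial_\lambda r_A$ is on $G$ a
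rational function of $p_\lambda$. It is regular at the points
$p_\lambda(z_i)$ and vanishes at infinity. Its only possible pole is a simple
one at $w$, with residue $\Omega'_A(w)$. Thus
$\partial_\lambda r_A=\Omega_A'(w)\,\partial_\lambda p_\lambda$. It follows
that $p_{\ell(\bt)}$ solves \eqref{wh} on $G$ whenever
$\partial_A\ell=\Omega'_A(w)\,\partial_x\ell$.

By the implicit function theorem, the equation
$\la\bt,f_\ell\ra=b-\bar\omega(\varepsilon/\ell-1)^2$ has a solution
$\ell(\bt)$ near $(x_0,0)$ with the above initial values. Differentiating this
equation and using \eqref{speed} we get
$\partial_A\ell=\Omega'_A(w)\,\partial_x\ell$. By uniqueness for \eqref{wh},
$\lambda(\bt)=\ell(\bt)$ near $(x_0,0)$. Since
$|\lambda(\bt)|\leq C\varepsilon$, both sides of \eqref{hod} are holomorphic
on $\cD$, and the claim follows. In particular $\lambda(\bt)\neq0$.

\medskip\noindent\emph{The singularity.}
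Put $\sigma=\varepsilon/\lambda-1$ and
$\gamma(\lambda)=\omega(b-\la\bt^b,f_\lambda\ra)$. On the line $\bt(y)$,
equation \eqref{hod} reads $\sigma^2=(1-y)\gamma(\lambda)+y\beta$, or
\[
y=Y(\sigma):=\frac{\sigma^2-\gamma}{\beta-\gamma},\qquad
\gamma=\gamma\Big(\frac{\varepsilon}{1+\sigma}\Big).
\]
Fix $0<\sigma_0<1/2$ with $\sigma_0^2<\rho|\beta|/2$. By choosing first
$\mu_*$ and $a$, and then $\varepsilon$, we can make
$\sup_{|\lambda|\leq C\varepsilon}|\gamma(\lambda)|$ arbitrarily small. Then
$Y$ is uniformly close to $\sigma^2/\beta$ on $|\sigma|\leq\sigma_0$. So we
may assume that $|Y|<\rho$ on this disc, that $Y'$ has a zero inside it, and
that $|\sigma(\bt(y))|<\sigma_0$ for all small $y>0$.

Suppose that $a_1$ extends to $\cD'$. Then $\lambda(\bt(y))$ extends to a
holomorphic function $\Lambda(y)$ on $|y|<\rho$. The identity
\[
\Lambda(Y(\sigma))=\frac{\varepsilon}{1+\sigma}
\]
holds on the arc $\sigma=\sigma(\bt(y))$, for small $y>0$, and hence on the
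whole disc $|\sigma|<\sigma_0$. The derivative of the left side has a zero
there, while that of the right side has none. This is a contradiction.
\end{proof}

We next turn to Cauchy data for \eqref{wh} which are given only on $G$, with
no extension to $E$.

\begin{teh}\label{univ}
Let $G$ be connected, and let $p_0(z,x)=z+O(1/z)$ be univalent in $z\in G$
and holomorphic in $x\in U$. Define $\cD(U)$ by \eqref{D} with $\cF(G)$ in
place of $\cF_k$.
\begin{description}
\item[1)] The Whitham hierarchy has a unique holomorphic solution on $\cD(U)$
with initial data $p_0$. It is univalent in $G$ for all $\bt\in\cD(U)$.
\item[2)] If $p_0(\cdot,x_0)$ has a qc-extension to the plane for one
$x_0\in U$, this solution is the restriction to $G$ of a deformation given by
Theorem \ref{main} with $k=1$. In particular it arises from a
$\bar\partial$-equation supported on $E$.
\end{description}
\end{teh}

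\begin{proof}
Put $\phi=p_0(\cdot,x_0)$, $G^*=\phi(G)$ and $E^*=\widehat\C\setminus G^*$.
Theorem \ref{Sl} applies to $p_0(\phi^{-1}(v),x)$, $v\in G^*$. It gives a
holomorphic family $\nu_0(x)$ in the open unit ball of $L^\infty(E^*)$ such
that $p_0(\cdot,x)=p^{\nu_0(x)}\circ\phi$ on $G$. Apply Theorem \ref{main} to
$\nu_0$, with the set $E^*$, the points $\phi(z_i)$ and $k=1$. Denote the
resulting solution by $P(v,\bt^*)$ and the singular parts by $s^*(v,\bt^*)$.

The Faber functions $\Omega_A^\phi$ of $\phi$ define a linear map
$\bt\mapsto\bt^*$ and a constant $c(\bt)$ through
\[
\sum_At_A\Omega^\phi_A(v)=s^*(v,\bt^*)+c(\bt).
\]
This map fixes the $x$-axis pointwise. The function
$s^*(\phi(z),\bt^*)+c(\bt)-s(z,\bt)$ is holomorphic at the $z_i$ and vanishes
at infinity. Therefore
\[
\la\bt^*,f\ra=\la\bt,f\circ\phi\ra,\qquad
\sum_At_A\Omega_A^{P\circ\phi}=\sum_At_A^*\Omega_A^{P}+c(\bt)
\]
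for every $f\in\cF(G^*)$ and every normalized univalent $P$ on $G^*$. Since
$f\circ\phi\in\cF(G)$, the first identity shows that $P(\cdot,\bt^*)$ is
defined for all $\bt\in\cD(U)$. Since $c$ does not depend on $P$, the second
shows that $p(z,\bt)=P(\phi(z),\bt^*)$ solves \eqref{wh}. This proves 1).

If $\phi$ has a qc-extension, then $p^{\nu_0(x)}\circ\phi$ is a qc-extension
of $p_0(\cdot,x)$. By the composition rule its dilatation is a holomorphic map
$U\to B_1$. Now 2) follows from uniqueness, as $\cD(U)\subset\cD_1(U)$.
\end{proof}

The dKP hierarchy corresponds to $N=1$ and $t_n=t_{1,n}$. Let $E$ be the
closed unit disc. Then $f=\sum_{n\geq1}c_n\zeta^{-n}$ belongs to $\cF(G)$
exactly when $\sum c_n\zeta^n$ belongs to the class $\cS$ of schlicht
functions, and
\[
\la\bt,f\ra=x+\sum_{n\geq2}n\,c_n\,t_n .
\]
In this case $\cF_1$ is dense in $\cF(G)$. Indeed, any $f\in\cF(G)$ equals
$1/(p-w)$, where $p=z+O(1/z)$ is univalent in $G$ and $w\notin p(G)$. For
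$r>1$ the map $p(rz)/r$ is univalent across the unit circle, so it has a
qc-extension, and $rf(r\zeta)\in\cF_1$. Thus $\cD(U)=\cD_1(U)$. As $\cS$ is
compact and $U$ is convex, this is the set \eqref{polar}.

\begin{cor}\label{dkp}
Every solution of the dKP hierarchy whose data $p_0(z,x)$ are univalent in
$|z|>1$ and holomorphic in $x\in U$ is holomorphic, and univalent in $|z|>1$,
on the domain \eqref{polar}. In any finite set of times containing $x$, no
larger domain has this property. If $U$ is the disc $|x|<\rho$, the domain
contains the set
\begin{equation}\label{cone}
|x|+\sum_{n\geq2}n^2|t_n|<\rho ,
\end{equation}
and its section by the $(x,t_n)$-plane is exactly $|x|+n^2|t_n|<\rho$.
\end{cor}

\begin{proof}
The first two assertions follow from Theorems \ref{univ} and \ref{sharp}. Let
$M_n=\max_{\cS}|c_n|$. The rotations $c_n\mapsto e^{i(n-1)\theta}c_n$ preserve
$\cS$, so the section by the $(x,t_n)$-plane is $|x|+nM_n|t_n|<\rho$. By de
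Branges' theorem \cite{dB}, $|c_n|\leq n$ on $\cS$, with equality for the
Koebe function. Hence $M_n=n$, which also gives \eqref{cone}.
\end{proof}

De Branges' theorem enters only in the last step. The argument therefore shows
that the Bieberbach inequality $|c_n|\leq n$ is \emph{equivalent} to the
existence of the $n$-th dKP flow on $|x|+n^2|t_n|<1$ for all univalent data on
$|x|<1$.

\section{Examples of dKP deformations}

In the first two examples $E$ is the closed unit disc and $k=1$, so that
$\|\bt\|\leq\sum_{n\geq1}n^2|t_n|$.

\medskip\noindent{\bf Example 1.}
Consider the equations studied in \cite{KM,KMM},
\begin{equation}\label{aut}
S_{\bar z}=\theta(1-|z|)\,W_0(S_z),
\end{equation}
where $\theta$ is the Heaviside function. Let $W_0$ be any holomorphic
function with $|W_0'|<1$ on $U$. A family of solutions in the single time $x$
is
\[
S^0=\begin{cases}
xz+W_0(x)\,\bar z,&|z|\leq1,\\
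xz+W_0(x)/z,&|z|\geq1 .
\end{cases}
\]
Here $\xi=x$, $\eta=W_0(x)$ and $\mu_0=W_0'(x)$. By Theorem \ref{main},
equation \eqref{aut} has a solution $S=\sum t_nz^n+O(1/z)$ for all $\bt$ in
the domain \eqref{polar}, and $\partial S/\partial x$ is quasiconformal.
Moreover $S_z=X$ on the disc, so it is continuous up to the boundary and takes
its values in $K(\bt)$.

For $W_0(\xi)=\xi^2$, solutions in two and three times were computed in
\cite{KM}. Taking $U=\{|x|<1/2\}$ we obtain a qc-deformation in all times,
with
\[
\|\mu(\bt)\|_\infty\leq2\sum_{n\geq1}n^2|t_n|\qquad\text{whenever}\qquad
\sum_{n\geq1}n^2|t_n|<\frac12 .
\]
On the positive $t_2$-axis this guarantees quasiconformality for $t_2<1/8$.
The explicit solution of \cite{KM} has there
$\mu=4t_2(z-2t_2)/(1-4t_2\bar z)$, which takes the value $1$ at $z=1$ when
$t_2=(2-\sqrt2)/4\approx0.146$.

\medskip\noindent{\bf Example 2.}
Let $\nu$ be any measurable function on the disc with $|\nu|\leq1$. The
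classical deformation $\mu_0=x\nu$, $|x|<1$, is the restriction to the
$x$-axis of the dKP deformation
\[
\mu(z,\bt)=\nu(z)\,X(z,\bt),\qquad|X(z,\bt)|\leq\|\bt\|<1 .
\]
Thus every qc-mapping $z+O(1/z)$ which is conformal outside the disc is joined
to the identity by a solution of the hierarchy, however irregular the image of
the unit circle may be.

\medskip\noindent{\bf Example 3.}
Univalence is no restriction on bounded analytic data. Suppose that
$p_0-z=\sum_{n\geq 1}a_n(x)z^{-n}$ is holomorphic and bounded by $M$ for
$|z|>R_0$ and $|\operatorname{Im}x|<\rho$. With $R=R_0+\sqrt{MR_0}$ we have
\[
\sum_{n\geq1}n|a_n|R^{-n-1}\leq\frac{MR_0}{(R-R_0)^2}=1,
\]
so $p_0$ is univalent in $|z|>R$. The scaling $p(z)\mapsto p(Rz)/R$,
$t_n\mapsto R^{n-1}t_n$ reduces the problem to Corollary \ref{dkp}, with $U$ a
strip. Hence the solution is analytic for all real $x$ as long as
\[
\sum_{n\geq2}n^2R^{n-1}|t_n|<\rho .
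\]
In particular the Benney flow has no gradient catastrophe for
$|t_2|<\rho/(4R)$, and $u=-2a_1$ is an analytic solution of the dKP equation
for $4R|t_2|+9R^2|t_3|<\rho$.

\end{document}
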